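\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Question}[Definition]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{M}

\title[Isogenies of anisotropic forms]{Isogenies of anisotropic forms:\\ from Lagrange constants to the $t$-adic Littlewood problem in characteristic two}
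\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-adic Littlewood conjecture predicts that the multiples $p^s\alpha$ of a real number cannot all be badly approximable with the same constant. Its Lagrange form predicts this even when finitely many partial quotients of each multiple are discarded. For power series over a finite field, both statements are known to fail in odd characteristic, and characteristic two is the remaining case.

We disprove the Lagrange form in characteristic two. We construct $\Theta\in\F_2((1/t))$ such that, for every $s$, all but $O(s)$ partial quotients of $t^s\Theta$ have degree at most $4$. Thus the $t$-adic Littlewood expression is bounded below on a whole cone of denominators. We do not control the denominators outside this cone, so the $t$-adic conjecture itself remains undecided.

The proof treats multiplication as an isogeny between anisotropic forms, and moves from one form to the next by strong approximation. The same method disproves the Lagrange form over the Gaussian integers, for every odd prime.
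\end{abstract}

\maketitle

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: continued fractions of multiples}

The Lagrange constant of a real number $\alpha$ is $c(\alpha)=\liminf_{q\to\infty}q\|q\alpha\|$, where $\|\cdot\|$ is the distance to $\Z$. It depends only on the tail of the continued fraction, hence only on the $\PGL_2(\Z)$-orbit of $\alpha$. Its behaviour under multiplication is much harder to follow.

For a prime $p$, the $p$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{MT} states that every $\alpha$ satisfies
\[
\inf_{s\ge0}\ \inf_{q\ge1}\ q\,\|p^sq\alpha\|=0 .
\]
Its exceptions have Hausdorff dimension zero \cite{EK}. We call \emph{Lagrange form} of the conjecture the stronger statement
\[
\inf_{s\ge0}c(p^s\alpha)=0 .
\]
It is true when $p^s$ is replaced by all positive integers, by a theorem of Einsiedler, Fishman and Shapira \cite{EFS}, who also stress the difference between the two formulations. The constants $c(n\alpha)$ are studied further in \cite{BBEK,BH}. For $p=2$, the Lagrange form is the conjecture B2LC of Vitorino and Vukusic \cite{VV}.

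\subsection{From real numbers to power series}

Let $\F$ be a finite field. For $x\in\F((1/t))$ put $|x|=2^{\deg x}$, and let $\|x\|$ be the absolute value of the fractional part of $x$. Define
\[
c(\Theta)=\liminf_{\deg Q\to\infty}|Q|\,\|Q\Theta\|\qquad(Q\in\F[t]).
\]
The $t$-adic Littlewood conjecture and its Lagrange form read
\[
\inf_{s\ge0}\ \inf_{Q\ne0}\ |Q|\,\|t^sQ\Theta\|=0
\qquad\text{and}\qquad
\inf_{s\ge0}c(t^s\Theta)=0 .
\]

Adiceam, Nesharim and Lunnon \cite{ANL} disproved the conjecture in characteristic $3$. Garrett and Robertson \cite{GR} treated further small fields, Adiceam and Badziahin \cite{AB} all characteristics congruent to $3$ modulo $4$, and Lai and Sprang \cite{LS} all odd characteristics. These counterexamples also refute the Lagrange form. Characteristic two is the remaining case (see \cite{Hof}), and we know of no earlier counterexample there to either statement. Our main result settles the Lagrange form.

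\begin{Theorem}[uniformly bounded multiples in characteristic two]\label{thm:main}
There exist $\Theta\in\F_2((1/t))$ and $\kappa>0$ such that
\[
|Q|\,\|t^sQ\Theta\|\ge 2^{-4}
\]
for all $s\ge0$ and all non-zero $Q\in\F_2[t]$ with $\deg Q\ge\kappa s$. In particular $c(t^s\Theta)\ge2^{-4}$ for every $s\ge0$.
\end{Theorem}

Write $|N|_t=2^{-s}$ when $t^s$ exactly divides $N$. The theorem gives
\[
|N|\,|N|_t\,\|N\Theta\|\ge2^{-4}
\qquad\text{whenever}\qquad
|N|_t\ge|N|^{-1/(1+\kappa)} .
\]
A counterexample to the $t$-adic conjecture itself would need such a bound for all $N$. We fall short of that.

\begin{Corollary}[all fields and all multipliers]\label{cor:all}
Let $\F$ be a field of characteristic two and let $\pi\in\F[t]$ be non-constant. There is an irrational $\Theta_\pi\in\F((1/t))$ such that, for every $s\ge 0$, all but $O(s)$ partial quotients of $\pi^s\Theta_\pi$ have degree at most $4\deg\pi$.
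\end{Corollary}

\subsection{Isogenies between forms}

Schmieding and Simon \cite{SS} study multiplication by an integer as an isogeny. They make two observations about a quadratic irrational $\alpha$ and its binary quadratic form. First, if $m\alpha$ has the same discriminant as $\alpha$, then $m$ divides the leading coefficient of the form. Second, equivalences between multiples lead to congruences along an orbit of the stabiliser of the form, which a local-to-global theorem can decide. Their stabiliser is cyclic, and the outcome is rigidity.

Similar features appear here for forms whose stabilisers contain unit groups of quaternion orders. The local-to-global theorem is then strong approximation, and the outcome is flexibility. The proof has three parts.
\begin{enumerate}
\item A zero $\theta$ of an anisotropic form is badly approximable. If $t^k$ divides the leading coefficient, then $t^{2k}\theta$ is a zero of an isogenous form and obeys the same bound.
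\item Two forms of different types can share a zero. Moving the second by the stabiliser of the first, we make its leading coefficient divisible by any given power of $t$.
\item Alternating the two types gives a chain of forms in which consecutive zero sets meet. These sets shrink to the point $\Theta$.
\end{enumerate}

The forms we use are Riccati equations. The bound for a single such equation is a standard argument going back to Kolchin and Osgood \cite{Osg}, and equations of our shape describe the badly approximable series of Baum and Sweet \cite{BS}. Orbits of groups defined over subfields play a central role in the rigidity theory of \cite{ELM}. Passing from one homogeneous orbit to another recalls the examples of Maucourant \cite{Mau}. What is new here is the chain of forms whose leading coefficients tend $t$-adically to zero.

\subsection{Generalization to the Gaussian integers}

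Zeros of anisotropic Hermitian forms are badly approximable complex numbers \cite{BG,Hin}. With these forms the method works in characteristic zero. We write $\ii=\sqrt{-1}$.

\begin{Theorem}[uniformly bounded multiples over the Gaussian integers]\label{thm:gauss}
For every odd prime $p$ there exist $\alpha\in\C$ and $c,\kappa>0$ such that
\[
|Q|\,|p^sQ\alpha-P|\ge c
\]
for all $s\ge0$ and all $P,Q\in\Z[\ii]$ with $|Q|^2\ge p^{\kappa s}$.
\end{Theorem}

\begin{table}[h]
\centering
\begin{tabular}{||c||c|c||}
\hline
Ring and multiplier & Littlewood form & Lagrange form\\ \hline\hline
$\Z$, a prime $p$ & open & open\\ \hline
$\Z[\ii]$, an odd prime $p$ & not decided here & false: Theorem~\ref{thm:gauss}\\ \hline
$\F_q[t]$ with $q$ odd, $t$ & false \cite{LS} & false \cite{LS}\\ \hline
$\F_q[t]$ with $q$ even, $t$ & open & false: Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\medskip
\caption{The two forms of the conjecture}
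\end{table}

\section{Background}

\subsection{Power series and the Cartier operator}

Until Section~\ref{sec:gauss} we use the notation
\[
R=\F_2[t],\qquad K=\F_2(t),\qquad K_\infty=\F_2((1/t)),\qquad K_0=\F_2((t)),\qquad O=\F_2[[t]].
\]
The absolute value always refers to $K_\infty$. The degree of a vector or matrix over $R$ is the largest degree of its entries.

Let $L$ be one of $K,K_\infty,K_0$, and let $L^{(2)}$ be its subfield of squares. This subfield is the kernel of the derivative $x\mapsto x'$, and $(1,t)$ is a basis of $L$ over $L^{(2)}$. The derivative of any element is a square. The \emph{Cartier operator} is
\[
\Car(x)=\sqrt{x'},\qquad\text{that is,}\qquad \Car\Big(\sum x_jt^j\Big)=\sum x_{2j+1}t^j .
\]
It is additive and preserves both $R$ and $O$. It satisfies
\begin{equation}\label{eq:cartier}
\Car(\lambda^2x)=\lambda\,\Car(x),
\qquad\text{and}\qquad
|\Car(x)|^2\le\tfrac12|x|\quad\text{on }K_\infty .
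\end{equation}

\subsection{Strong approximation}

We rely on one external result. For an order $\Ord$ in a quaternion algebra, $\Ord^1$ denotes the group of elements of reduced norm $1$.

\begin{Theorem}[strong approximation with short words]\label{thm:SA}
Let $A$ be $\Z$ or a polynomial ring in one variable over a finite field, and let $\pi$ be a prime of $A$ with completion $A_\pi$. Let $B$ be a quaternion division algebra over the fraction field of $A$, split at the infinite place. Let $\Ord\subset B$ be an $A$-order and put $\Ord_\pi=\Ord\otimes_AA_\pi$.

Then $\Ord^1$ has a finite symmetric generating set $S$, and there is a constant $C$ with the following property. For every $k\ge1$, every element of $\Ord_\pi^1$ is congruent modulo $\pi^k\Ord_\pi$ to a product of at most $Ck$ elements of $S$.
\end{Theorem}

This combines three standard facts. The group $\Ord^1$ is a cocompact lattice in $\SL_2$ of the completion at infinity, so it is finitely generated. It is dense in $\Ord_\pi^1$ by the theorem of Eichler and Kneser; for both facts see \cite[Chapter III]{Vig}. Finally its congruence quotients form an expander family, so their diameters are logarithmic in their orders. The expansion follows from the Jacquet--Langlands correspondence \cite{JL} together with the bound of Selberg \cite{Sel} over $\Q$ and of Drinfeld \cite{Dri} over function fields; see \cite{Lub}.

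\section{Forms and their isogenies}

\subsection{Forms of a given type}

\begin{Definition}[form]
Let $d\in R$ be non-zero. A \emph{form of type $d$} is a map
\[
\ell(P,Q)=\Car(dPQ)+mP+nQ\qquad\text{with } m,n\in R,
\]
defined on pairs with entries in $K$, $K_\infty$ or $K_0$. Its \emph{leading coefficient} is $m=\ell(1,0)$. It is \emph{anisotropic} when it vanishes at no non-zero vector of $R^2$. A \emph{zero} of $\ell$ is an element $\theta\in K_\infty$ with $\ell(\theta,1)=0$.
\end{Definition}

By \eqref{eq:cartier}, a form of type $d$ satisfies
\begin{equation}\label{eq:polar}
\ell(\lambda v)=\lambda\,\ell(v),
\qquad
\ell(v+w)=\ell(v)+\ell(w)+\Car\big(d\det(v,w)\big).
\end{equation}
Hence, whenever $\det(u,w)=1$,
\begin{equation}\label{eq:basis}
\ell(xu+yw)=\Car(dxy)+\ell(u)\,x+\ell(w)\,y .
\end{equation}
In particular, for $\gamma\in\SL_2(R)$ the map $\ell\circ\gamma$ is again a form of type $d$, and it is anisotropic if $\ell$ is. We also record the square of a form:
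\begin{equation}\label{eq:square}
\ell(P,Q)^2=d\,(P'Q+PQ')+m^2P^2+d'PQ+n^2Q^2 .
\end{equation}

\begin{Remark}[isogenous forms]\label{rem:isogeny}
Suppose that $t^k$ divides $m$. Then
\[
t^{-k}\,\ell(P,t^{2k}Q)=\Car(dPQ)+(m/t^k)P+(t^kn)Q
\]
is a form of the same type, which we call \emph{isogenous} to $\ell$. Its zeros are those of $\ell$ multiplied by $t^{2k}$. The type plays the role of the discriminant in \cite{SS}.
\end{Remark}

\subsection{Zeros of anisotropic forms}

All our types will have degree at most $4$. For such $d$, \eqref{eq:cartier} gives $|\Car(d\eta)|^2\le8|\eta|$ for every $\eta\in K_\infty$. Moreover, if $\theta$ is a zero of $\ell$, then
\begin{equation}\label{eq:near}
\ell(\theta+\eta,1)=\Car(d\eta)+m\eta .
\end{equation}

\begin{Lemma}[zeros cluster and repel rationals]\label{lem:zeros}
Let $\ell$ be an anisotropic form of type $d$, with $\deg d\le4$ and leading coefficient $m$.
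\begin{enumerate}
\item Any two zeros of $\ell$ are at distance at most $8/|m|^2$.
\item Let $k\ge0$ and $P,N\in R$ satisfy $t^k\mid m$, $t^{2k}\mid N$ and $2^k|m|\le8|N|$. Then every zero $\theta$ of $\ell$ satisfies
\[
\Big|\theta-\frac PN\Big|\ge\frac{4^k}{8|N|^2}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Note that $m\ne0$ by anisotropy. If $\theta$ and $\theta+\eta$ are zeros, then \eqref{eq:near} gives $|m\eta|^2=|\Car(d\eta)|^2\le8|\eta|$. This proves (1).

For (2), the polynomial $\ell(P,N)$ is non-zero by anisotropy, and divisible by $t^k$ by Remark~\ref{rem:isogeny}. Setting $\eta=P/N-\theta$, we obtain
\[
|\Car(d\eta)+m\eta|=\frac{|\ell(P,N)|}{|N|}\ge\frac{2^k}{|N|}.
\]
If $|\eta|<4^k/(8|N|^2)$, then both $|\Car(d\eta)|$ and $|m\eta|$ are smaller than $2^k/|N|$. This contradicts the ultrametric inequality.
\end{proof}

\section{A pair of forms and their stabilisers}

\subsection{Two forms with common zeros}

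Put $d_1=t^3+1$ and $d_2=td_1=t^4+t$, and define
\[
\ell_1(P,Q)=\Car(d_1PQ)+P+Q,
\qquad
\ell_2(P,Q)=\Car(d_2PQ)+tP+Q .
\]

\begin{Lemma}[anisotropy and common zeros]\label{lem:pair}
The forms $\ell_1$ and $\ell_2$ are anisotropic. Over $K_\infty$, both vanish on a basis of determinant $1$. Both also vanish on a basis $(u,w)$ of $O^2$ with $\det(u,w)=1$ and $u\equiv(1,0)\bmod t$.
\end{Lemma}

\begin{proof}
We have $d_1'=t^2$ and $d_2'=1$. So for $P,Q\in R$, formula \eqref{eq:square} gives
\[
\ell_j(P,Q)^2\equiv P^2+PQ+Q^2 \pmod{t+1}.
\]
The right side is non-zero modulo $t+1$ when $P$ and $Q$ are coprime. By homogeneity, $\ell_j$ is anisotropic.

The same formula gives
\[
t\,\ell_1^2+\ell_2^2=(t+1)\,q,
\qquad\text{where}\qquad
q(P,Q)=tP^2+(t^2+t+1)PQ+Q^2 .
\]
Since $t$ is not a square in $K_\infty$ or in $K_0$, both $\ell_1$ and $\ell_2$ vanish wherever $q$ does.

The Newton polygon of $q(z,1)$ shows that it has two roots in $K_\infty$, of degrees $1$ and $-2$. Modulo $t$ we have $q\equiv Q(P+Q)$. By Hensel's lemma, $q$ vanishes at two vectors of $O^2$ congruent to $(1,0)$ and $(1,1)$. In each case we rescale the second vector to get determinant $1$.
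\end{proof}

By \eqref{eq:basis}, in either of these bases the two forms become
\begin{equation}\label{eq:normal}
\ell_j=\Car(d_jxy),\qquad j=1,2,
\end{equation}
where $(x,y)$ are the coordinates in that basis.

\subsection{Stabilisers and quaternion orders}

\begin{Proposition}[local symmetries are nearly global]\label{prop:stab}
There is a constant $C_1\ge 1$ with the following property. Let $j\in\{1,2\}$, $\beta\in O$ and $k\ge1$, and let $T\in\SL_2(O)$ be given by
\[
T(xu+yw)=xu+(y+d_j\beta^2x)\,w .
\]
Then there is $X\in\SL_2(R)$ with
\[
\ell_j\circ X=\ell_j,\qquad X\equiv T\bmod t^{2k},\qquad \deg X\le C_1k .
\]
\end{Proposition}

\begin{proof}
Write $\ell=\ell_j$ and $d=d_j$, and let $m,n$ be the coefficients of $\ell$. On column vectors define
\[
\nabla v=v'+\Omega v,
\qquad
\Omega=\frac1d\begin{pmatrix}d'&n^2\\ m^2&0\end{pmatrix}.
\]
Formula \eqref{eq:square} says that $\ell(v)^2=d\det(v,\nabla v)$.

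For $L\in\{K,K_0,K_\infty\}$, let $B(L)$ be the set of $X\in\Mat_2(L)$ commuting with $\nabla$. This is the $L^{(2)}$-algebra defined by the equation $X'=\Omega X+X\Omega$. Its elements satisfy $\ell(Xv)^2=\det(X)\,\ell(v)^2$, so those of determinant $1$ preserve $\ell$. The defining equation is $K^{(2)}$-linear and $L=K\otimes_{K^{(2)}}L^{(2)}$. Hence
\[
B(L)=B(K)\otimes_{K^{(2)}}L^{(2)} .
\]

\emph{The local algebras.} Let $L$ be $K_0$ or $K_\infty$, and use the basis of Lemma~\ref{lem:pair}. In this basis $\nabla v=v'+\widetilde\Omega v$ for some matrix $\widetilde\Omega$. The basis has determinant $1$, so by \eqref{eq:normal}
\[
d\det(v,v'+\widetilde\Omega v)=(dxy)'\qquad\text{for } v=(x,y).
\]
Testing on $(1,0)$, $(0,1)$ and $(1,1)$ shows that $\widetilde\Omega$ is diagonal with trace $d'/d$. A matrix therefore commutes with $\nabla$ exactly when its diagonal entries have derivative zero and its other entries satisfy $z'=zd'/d$. In this basis,
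\begin{equation}\label{eq:local}
B(L)=\left\{\begin{pmatrix}a&db\\ dc&e\end{pmatrix}: a,b,c,e\in L^{(2)}\right\}.
\end{equation}
Conjugation by $\operatorname{diag}(d,1)$ identifies this algebra with $\Mat_2(L^{(2)})$.

\emph{The global algebra.} It follows that $B=B(K)$ is a quaternion algebra over $K^{(2)}=\F_2(t^2)$. It is split at infinity, and its reduced norm is the determinant. Suppose that a non-zero $X\in B$ were singular. Its kernel would be a line $Kv$ preserved by $\nabla$, so $\ell(v)=0$, contradicting anisotropy. Thus $B$ is a division algebra.

\emph{Approximation.} Let $\Ord=B\cap\Mat_2(R)$, an order over $A=\F_2[t^2]$, and let $\pi=t^2$. This order is the kernel of the $A$-linear map $X\mapsto d\,(X'+\Omega X+X\Omega)$ on $\Mat_2(R)$. Since $A_\pi$ is flat over $A$ and $R\otimes_AA_\pi=O$, we get
\[
\Ord_\pi=B(K_0)\cap\Mat_2(O).
\]
By \eqref{eq:local}, $T$ belongs to $\Ord_\pi^1$. Theorem~\ref{thm:SA} provides $X\in\Ord^1$, congruent to $T$ modulo $t^{2k}$, which is a product of at most $Ck$ matrices from a fixed finite set. Its degree is therefore bounded by a constant multiple of $k$.
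\end{proof}

\subsection{Raising the divisibility of a leading coefficient}

Call $v\in R^2$ \emph{admissible} when $v=xu+yw$ with $x$ a unit of $O$. The vector $e_1=(1,0)$ is admissible, because it is congruent to $u$ modulo $t$.

\begin{Lemma}[one form steers the other]\label{lem:steer}
Let $\{j,j^*\}=\{1,2\}$, let $v$ be admissible, and let $k\ge1$. There is $X\in\SL_2(R)$ preserving $\ell_j$, with $\deg X\le C_1k$, such that $Xv$ is admissible and $t^k$ divides $\ell_{j^*}(Xv)$.
\end{Lemma}

\begin{proof}
Write $v=xu+yw$ and let $T$ be as in Proposition~\ref{prop:stab}. Since $d_1d_2=td_1^2$, formula \eqref{eq:normal} gives
\[
\ell_{j^*}(Tv)=\Car(d_{j^*}xy)+\Car(td_1^2\beta^2x^2)=\ell_{j^*}(v)+\beta xd_1 .
\]
As $xd_1$ is a unit of $O$, we can choose $\beta\in O$ so that $\ell_{j^*}(Tv)=0$.

Let $X$ be given by Proposition~\ref{prop:stab}. Then $Xv=Tv+t^{2k}z$ with $z\in O^2$, so $Xv$ is admissible. By \eqref{eq:polar},
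\[
\ell_{j^*}(Xv)=t^{2k}\ell_{j^*}(z)+t^k\,\Car\big(d_{j^*}\det(Tv,z)\big)\in t^kO .
\]
Since $\ell_{j^*}(Xv)$ is a polynomial, it is divisible by $t^k$ in $R$.
\end{proof}

\section{Chains of forms}

Fix an integer $\Lambda\ge2C_1+2$. Put $k_0=0$, and $k_i=\Lambda^i$ for $i\ge1$.

\begin{Proposition}[a chain of forms]\label{prop:chain}
There are anisotropic forms $L_0,L_1,\dots$, each of type $d_1$ or $d_2$, whose leading coefficients $m_i$ satisfy $m_0=1$ and, for all $i\ge0$:
\begin{enumerate}
\item $t^{k_i}$ divides $m_i$, and $k_i\le\deg m_i<k_{i+1}$;
\item $L_i$ and $L_{i+1}$ have a common zero $\theta_i\in K_\infty$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $j(i)=1$ for even $i$ and $j(i)=2$ for odd $i$. We define matrices $\gamma_i\in\SL_2(R)$ with $\gamma_ie_1$ admissible, starting from $\gamma_0=1$. Given $\gamma_i$, apply Lemma~\ref{lem:steer} with $j=j(i)$, $v=\gamma_ie_1$ and $k=k_{i+1}$. Call the resulting matrix $X_i$, and set
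\[
\gamma_{i+1}=X_i\gamma_i,\qquad L_i=\ell_{j(i)}\circ\gamma_i .
\]

Each $L_i$ is anisotropic, so $m_i=\ell_{j(i)}(\gamma_ie_1)$ is non-zero. We have $m_0=1$, and $t^{k_i}\mid m_i$ by construction. By \eqref{eq:cartier}, $\deg\ell_j(v)\le\deg v+1$ for $v\in R^2$. Hence for $i\ge1$,
\[
\deg m_i\le1+C_1(k_1+\dots+k_i)\le1+2C_1k_i<k_{i+1}.
\]
This proves (1), the case $i=0$ being clear.

Since $X_i$ preserves $\ell_{j(i)}$, we have
\[
L_i=\ell_{j(i)}\circ\gamma_{i+1}
\qquad\text{and}\qquad
L_{i+1}=\ell_{j(i+1)}\circ\gamma_{i+1}.
\]
By Lemma~\ref{lem:pair}, the forms $\ell_1$ and $\ell_2$ both vanish at some non-zero $\xi\in K_\infty^2$. So $L_i$ and $L_{i+1}$ both vanish at $\gamma_{i+1}^{-1}\xi$. The second coordinate of this vector is non-zero, because $L_i(P,0)=m_iP$. Dividing by it gives $\theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\theta_i$ and $\theta_{i+1}$ are zeros of $L_{i+1}$, and $|m_i|$ is strictly increasing. By Lemma~\ref{lem:zeros}(1), the sequence $(\theta_i)$ converges to some $\Theta\in K_\infty$, with
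\begin{equation}\label{eq:limit}
|\Theta-\theta_i|\le8/|m_{i+1}|^2 .
\end{equation}

Put $\kappa=\Lambda^2$. Let $s\ge0$ and $P,Q\in R$, with $Q\ne0$ and $\deg Q\ge\kappa s$. Set $N=t^sQ$ and $k=\lfloor s/2\rfloor$. Let $i$ be the largest index such that
\[
2^k|m_i|\le8|N| .
\]
It exists because $m_0=1$ and $|m_i|\to\infty$.

We claim that $k\le k_i$. Otherwise $k\ge1$ and $k_{i+2}\le\Lambda^2k$. Maximality of $i$ gives $\deg Q<\deg m_{i+1}$, and therefore
\[
\deg Q<k_{i+2}\le\Lambda^2k\le\kappa s,
\]
contrary to our assumption.

Thus $t^k\mid m_i$ and $t^{2k}\mid N$. Put $\rho=4^k/(8|N|^2)$. Lemma~\ref{lem:zeros}(2), applied to $L_i$, gives $|\theta_i-P/N|\ge\rho$. On the other hand $|m_{i+1}|>8|N|/2^k$, so \eqref{eq:limit} gives $|\Theta-\theta_i|<\rho$. By the ultrametric inequality, $|\Theta-P/N|\ge\rho$. We conclude that
\[
|Q|\,|t^sQ\Theta-P|\ \ge\ |Q|\,|N|\,\rho\ =\ \frac{4^k}{8\cdot2^s}\ \ge\ \frac1{16}.
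\]
Taking the minimum over $P$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The case $s=0$ of the theorem shows that $\Theta$ is irrational. Let $a_r$ be the partial quotients of $t^s\Theta$ and let $Q_r$ be the denominators of its convergents. Then $\deg Q_r\ge r$ and $|Q_r|\,\|Q_rt^s\Theta\|=|a_{r+1}|^{-1}$. So $\deg a_{r+1}\le4$ for all $r\ge\kappa s$.

Now set $\Theta_\pi=\Theta(\pi(t))\in\F((1/t))$, a substitution also used in \cite{Rob}. The partial quotients of $\pi^s\Theta_\pi$ are the polynomials $a_r(\pi(t))$, and the result follows.
\end{proof}

\begin{Remark}[the role of expansion]
The bound on word length in Theorem~\ref{thm:SA} serves only to make the threshold $\kappa s$ linear. With density alone, take $k_{i+1}=\deg m_i+1$. The same proof then gives $c(t^s\Theta)\ge2^{-4}$ for all $s$.
\end{Remark}

\section{Hermitian forms over the Gaussian integers}\label{sec:gauss}

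In this section $|\cdot|$ is the complex modulus, $p$ is an odd prime, and $G_p=\Z[\ii]\otimes\Z_p$. Conjugation, real and imaginary parts, and the norm $|x|^2=x\bar x$ are extended to $G_p$ using $\Z_p$-linearity.

\subsection{Two circles with common points}

Choose a positive integer $D$ with $D\equiv1\bmod p$ and $D\equiv2\bmod4$. Put $\Delta=D+1$ and
\[
h_\pm(P,Q)=|P\pm\ii Q|^2-\Delta|Q|^2=|P|^2-D|Q|^2\pm2\operatorname{Im}(P\bar Q).
\]
Since $\Delta\equiv3\bmod4$, it is not a sum of two rational squares, so both forms are anisotropic over $\Q(\ii)$. Both vanish at $(\sqrt D,1)\in\C^2$.

A unipotent change of basis over $\Z[\ii]$ turns $h_\pm$ into $|P|^2-\Delta|Q|^2$. The stabiliser of this form in $\SL_2(\Z[\ii])$ is $\Ord^1$, where
\[
\Ord=\left\{\begin{pmatrix}a&\Delta\bar b\\ b&\bar a\end{pmatrix}:a,b\in\Z[\ii]\right\}
\]
is an order in the indefinite division algebra $(-1,\Delta)_\Q$. As $\Delta$ is a unit at $p$, the stabiliser in $\SL_2(G_p)$ is $\Ord_p^1$. So Theorem~\ref{thm:SA} applies to both stabilisers.

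Let $\delta\in\Z_p^\times$ be a square root of $D$. The vectors $u=(\delta,1)$ and $w=(-\delta,1)$ form a basis of $G_p^2$, in which
\[
h_\pm(xu+yw)=\operatorname{Re}(b_\pm x\bar y),
\qquad
b_\pm=-4\delta(\delta\pm\ii).
\]
As before, $v=xu+yw$ is \emph{admissible} when $x$ is a unit. The vector $e_1=(u-w)/(2\delta)$ is admissible.

\begin{Lemma}[one circle steers the other]\label{lem:steerC}
There is a constant $C_2$ such that, for each sign, each admissible $v\in\Z[\ii]^2$ and each $k\ge1$, some $X\in\SL_2(\Z[\ii])$ has the following properties. It preserves $h_\pm$ and has operator norm at most $p^{C_2k}$, the vector $Xv$ is admissible, and $p^k$ divides $h_\mp(Xv)$.
\end{Lemma}

\begin{proof}
For $\beta\in\Z_p$, the map $T\colon(x,y)\mapsto(x,y+\beta\ii b_\pm x)$ has determinant $1$ and preserves $h_\pm$. Since $\overline{b_\pm}=b_\mp$, we have
\[
h_\mp(Tv)=h_\mp(v)+\beta|x|^2\operatorname{Im}(b_\mp^2)=h_\mp(v)\mp32D\delta\,|x|^2\beta .
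\]
The coefficient of $\beta$ is a unit, so we can choose $\beta$ with $h_\mp(Tv)=0$. Theorem~\ref{thm:SA} gives the required $X$, congruent to $T$ modulo $p^k$.
\end{proof}

\subsection{Chains of circles}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\Lambda$ be a large integer, and put $k_0=0$ and $k_i=\Lambda^i$ for $i\ge1$. Repeat the construction of Proposition~\ref{prop:chain}, alternating $h_+$ and $h_-$ and using Lemma~\ref{lem:steerC}. We obtain anisotropic forms
\[
H_i(P,Q)=a_i|P|^2+2\operatorname{Re}(b_iP\bar Q)+c_i|Q|^2,
\qquad |b_i|^2-a_ic_i=\Delta,
\]
with $a_i,c_i\in\Z$, $b_i\in\Z[\ii]$, $a_0=1$ and $p^{k_i}\mid a_i$. The matrix $\gamma_i$ has norm at most $p^{2C_2k_i}$, and $|a_i|$ is at most a fixed multiple of the square of this norm. For $\Lambda$ large enough we therefore have
\[
p^{k_i}\le|a_i|\le\tfrac12p^{k_{i+1}} .
\]

The set $S_i=\{z\in\C:H_i(z,1)=0\}$ is a circle of radius $\sqrt\Delta/|a_i|$. As before, $S_i$ and $S_{i+1}$ have a common point $\theta_i$. The radii decrease at least by half at each step, so $\theta_i$ converges to some $\alpha$, with
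\begin{equation}\label{eq:limitC}
|\alpha-\theta_i|\le4\sqrt\Delta/|a_{i+1}| .
\end{equation}

Put $\kappa=\Lambda^2$, and let $s\ge0$ and $P,Q\in\Z[\ii]$ satisfy $|Q|^2\ge p^{\kappa s}$. Set
\[
N=p^sQ,\qquad z=P/N,\qquad \rho=\frac{p^s}{|N|^2}=\frac1{p^s|Q|^2}\le1 .
\]
Let $i$ be the largest index with $|a_i|\rho\le128\Delta$. If $s>k_i$, then $|Q|^2<|a_{i+1}|<p^{k_{i+2}}\le p^{\kappa s}$, which is excluded. So $p^s$ divides $a_i$, and hence divides the non-zero integer $H_i(P,N)$. This gives $|H_i(z,1)|\ge\rho$.

Let $\varepsilon$ be the distance from $z$ to $S_i$. From the equation of the circle,
\[
\rho\le|H_i(z,1)|\le2\sqrt\Delta\,\varepsilon+|a_i|\varepsilon^2 .
\]
If $\varepsilon<\rho/(16\sqrt\Delta)$, the right side would be less than $\rho/8+\rho/2$. So $\varepsilon\ge\rho/(16\sqrt\Delta)$. By maximality of $i$ and \eqref{eq:limitC}, the distance from $\alpha$ to $S_i$ is less than $\rho/(32\sqrt\Delta)$. Hence $|\alpha-z|\ge\rho/(32\sqrt\Delta)$, and
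\[
|Q|\,|p^sQ\alpha-P|=p^s|Q|^2\,|\alpha-z|\ge\frac1{32\sqrt\Delta}.
\qedhere
\]
\end{proof}

\section{Limits of the method: a remark and questions}

\begin{Remark}[why the construction stops at the rationals]
Over $\Z$ the corresponding objects are irreducible binary quadratic forms. Two such forms that are not proportional have a non-zero resultant. If both vanish modulo $p^k$ at a primitive vector, then $p^k$ divides that resultant. So a fixed pair of forms cannot produce a chain as in Proposition~\ref{prop:chain}. Our examples use the subfields $\F_2(t^2)\subset\F_2(t)$ and $\Q\subset\Q(\ii)$, which allow two different anisotropic forms to share a zero. We obtain nothing about the real conjecture of \cite{VV}.
\end{Remark}

\begin{Question}[the width of the cone]
Can $\kappa$ be taken arbitrarily small in Theorem~\ref{thm:main}, at the cost of a smaller constant? The value $\kappa=0$ would give a counterexample to the $t$-adic Littlewood conjecture in characteristic two.
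\end{Question}

\begin{Question}[separating the two forms of the conjecture]
Does the $t$-adic Littlewood conjecture hold over $\F_2$? By Theorem~\ref{thm:main}, a positive answer would show that the conjecture and its Lagrange form are not equivalent over this field. The corresponding equivalence for real numbers is asked in \cite{VV}.
\end{Question}

\end{document}
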